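# Current–phase relations of wide holographic s-wave and p-wave Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper the holographic Josephson junction of a scalar triplet coupled to an $SU(2)$ gauge field is solved analytically for a wide barrier. Away from the thresholds of bulk and surface transitions, we prove that the nonlinear probe-limit equations have a locally unique solution for every phase difference $\gamma$. A condensate present on both sides of a barrier of width $\ell$ carries a current proportional to $e^{-\kappa\ell}\sin\gamma$, where $\kappa^2$ is the lowest eigenvalue of a radial operator. A condensate present on one side only carries a current proportional to $e^{-2\kappa\ell}\sin2\gamma$, if it is the more slowly decaying of the two. We determine both amplitudes. The s-N-p junction therefore obeys a $\sin2\gamma$ law, in contrast to an earlier numerical report, and the s+p-N-s junction crosses over between the two harmonics. The theorem also proves the sine law and the equality of the two coherence lengths for the junction of Horowitz, Santos and Way.

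## 1 Introduction

The AdS/CFT correspondence [1] describes strongly coupled superconductors by classical fields outside a black hole. A charged scalar gives an s-wave condensate [2, 3], and an $SU(2)$ gauge field gives a p-wave condensate [4].

A basic test of such a model is the Josephson effect [5]. Horowitz, Santos and Way [6] built a superconductor-normal-superconductor junction by lowering the chemical potential in a strip of width $\ell$. They fitted their numerical solutions to
$$J=J_{\max}\sin\gamma,\qquad J_{\max}\sim e^{-\ell/\xi_J},\qquad \langle\mathcal O\rangle_{\rm centre}\sim e^{-\ell/2\xi_O},\tag{1.1}$$
and found $\xi_J$ and $\xi_O$ equal to within 7%. Later numerical work treated p-wave order [7], backreaction [8] and quenches [9]. Analytic results exist for different constructions [10, 11] and for an effective one-dimensional barrier [12]. To our knowledge, neither the existence of the junction nor (1.1) has been derived from the bulk equations.

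The two orders can coexist in the model of Nie, Cai, Gao and Zeng [13]. Liu and Wang [14] used it to study the s+p-N-s+p, s+p-N-s, s+p-N-p and s-N-p junctions numerically. They reported (1.1) for all four, with coherence lengths differing by up to 18%.

Here we construct these junctions and derive their current–phase relations, with exponentially small relative errors. No expansion near the critical temperature is made. The relative phase of the two condensates, which was frozen in [14], turns out to be essential.

Several ideas come from earlier work. Overlapping proximity tails are the classical explanation of (1.1) [15]. The absence of the first harmonic between orders of different symmetry is known in condensed matter physics [16]. We eliminate the electric potential as in [17], and prove uniqueness by an argument of Brezis–Oswald type [18], which Yu [19] has applied to holographic condensates. The weighted estimates follow [20], and standard elliptic theory is taken from [21].

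The paper is organized as follows. In Sect. 2 we set up the model and construct the junction. In Sect. 3 we compute the current for the four types of junction. The last section contains the conclusion and discussion.

## 2 Holographic model of the s+p Josephson junction

### 2.1 The model setup

As in [13], we take a real triplet with $m^2>-9/4$ and the action
$$S=\frac1{g_c^2}\int d^4x\sqrt{-g}\Big(-D_\mu\Psi^aD^\mu\Psi^a-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}-m^2\Psi^a\Psi^a\Big).$$
We work in the probe limit on the background
$$ds^2=z^{-2}\big(-h\,dt^2+dz^2/h+dx^2+dy^2\big),\qquad h=1-z^3 .$$
We keep the following functions of $z$ and $y$:
$$A^1=\phi\,dt+A_zdz+A\,dy,\qquad u_s=\sqrt2\,(\Psi^3+i\Psi^2)/z,\qquad u_p=A_x^3+iA_x^2 .$$
The truncation is consistent. It is the fixed set of the symmetry that combines $x\to-x$, $\Psi\to-\Psi$ and a rotation by $\pi$ about the first $SU(2)$ axis.

We call $\alpha\in\{s,p\}$ a *channel* and write $\beta$ for the other channel. Put
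$$U=(u_s,u_p),\quad n=|U|^2,\quad W=\frac{\phi^2}{h},\quad V_s=\frac{m^2+2}{z^2}+z,\quad V_p=0,\quad D=\partial-iA^1 .$$
Static solutions are the critical points of
$$\Omega=\frac12\int dz\,dy\Big[\sum_\alpha\big(h|D_zu_\alpha|^2+|D_yu_\alpha|^2+(V_\alpha-W)|u_\alpha|^2\big)+(\operatorname{Im}\bar u_pu_s)^2+hF_{zy}^2-\phi_z^2-\frac{\phi_y^2}{h}\Big].$$
In the gauge $A_z=0$ the equations of motion are
$$\mathcal L_\alpha u_\alpha=0,\qquad \mathcal L_\alpha v:=-\partial_z(h\partial_zv)-D_y^2v+(V_\alpha-W)v+iu_\beta\operatorname{Im}(\bar u_\beta v),\tag{2.1}$$
$$h\phi_{zz}+\phi_{yy}=n\phi,\tag{2.2}$$
$$-\partial_z(h\partial_zA)=j_s+j_p,\qquad j_\alpha=\operatorname{Im}(\bar u_\alpha D_yu_\alpha),\tag{2.3}$$
$$\partial_y\partial_zA=\sum_\alpha\operatorname{Im}(\bar u_\alpha\partial_zu_\alpha).\tag{2.4}$$

The condensates are unsourced: $u_\alpha\sim z^{\Delta_\alpha-1}$, with $\Delta_s=(3+\sqrt{9+4m^2})/2$ and $\Delta_p=2$. We impose $\phi(0,y)=\mu(y)$, $\phi(1,y)=0$ and regularity at the horizon. The boundary current is
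$$J=\partial_zA(0,y)=\int_0^1(j_s+j_p)\,dz .$$
Deleting $u_p$ gives the model of [6], and deleting $u_s$ gives that of [7]. Theorems 1 and 2 apply to these models as well.

We regard the fields as $\tau$-independent functions on the Euclidean manifold with metric $h\,d\tau^2+dz^2/h+dy^2$. This is a disc times a line, and the horizon is its smooth axis. Thus $\nabla^2=\partial_zh\partial_z+\partial_y^2$. For a triple $X=(v,a,\eta)$ of the same type as $(U,A,\phi)$, define
$$\|X\|_y^2=\int_{|y'-y|<1}\big(|\nabla v|^2+|v|^2+ha_z^2+a^2+\eta_z^2+\eta_y^2/h\big),$$
and let $\|\cdot\|_y^*$ be the dual norm. "Bounded" means $\sup_y\|X\|_y<\infty$. Estimates of fields refer to these norms unless stated otherwise, and equations are understood weakly. The positive constants $c,C$ do not depend on $\ell$ or $\gamma$.

Three facts are used throughout.

1. For $v(0)=0$, comparison with the function $z^{1/2}$ gives Hardy's inequality
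$$\int_0^1h|v_z|^2\ge\int_0^1\Big(\frac1{4z^2}+\frac{5z}4\Big)|v|^2 .\tag{2.5}$$
Hence $\int(h|v_z|^2+V_\alpha|v|^2)\ge c\int h|v_z|^2$.

2. On a slab, $v$ and $\eta/\sqrt h$ lie in $H^1$, which embeds compactly in $L^4$. Also $\|av\|_{L^2}\le C\|a\|_y\|v\|_y$, because $a\in L^2_yL^4_z$ and, by the trace theorem, $v\in L^\infty_yL^4_z$. So $d\Omega$ is a continuous cubic polynomial in these norms.

3. With $\langle\cdot,\cdot\rangle$ the real $L^2$ product and $\zeta(y)$ real,
$$\langle\zeta v,\mathcal L_\alpha\zeta v\rangle=\langle\zeta^2v,\mathcal L_\alpha v\rangle+\int\zeta'^2|v|^2 .\tag{2.6}$$
By a *wide cutoff* we mean $\zeta=\zeta_0(y/Y)$, where $\zeta_0$ has compact support and equals 1 near 0. For bounded $v$ the last term is then $O(1/Y)$.

### 2.2 The symmetries

We have used the scaling symmetry to set $r_h=1$. The other symmetries constrain the current at any width. Let $J_\alpha(y)=\int_0^1j_\alpha\,dz$. The imaginary part of $\bar u_\alpha\mathcal L_\alpha u_\alpha=0$ gives
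$$J_\alpha'(y)=\frac12\int_0^1\operatorname{Im}\big[(\bar u_\beta u_\alpha)^2\big]dz .\tag{2.7}$$
Current thus passes between the channels only where their relative phase is nontrivial.

**Proposition 1.** *Consider a solution that tends to homogeneous states, called the leads, as $y\to\pm\infty$.*

*(a) Suppose that $u_s$ and $u_p$ are real in a common gauge, and that some channel is present in exactly one lead. Then $J=0$.*

*(b) Suppose that one lead is pure s and the other pure p. If the solution has phase difference $\gamma$ and current $J$, there is another with $\gamma+\pi$ and the same $J$.*

*Proof.* (a) By (2.7), $J_\alpha$ is constant. It is zero, since $u_\alpha$ vanishes in one lead. In the other lead $J_\alpha=-\int Au_\alpha^2$ and $(hA')'=nA$. If $A(z_1)=0$ for some $z_1<1$, then $\int_{z_1}^1(hA'^2+nA^2)=0$, so $A\equiv0$. Otherwise $A$ has a fixed sign and $J_\alpha\ne0$, a contradiction. Hence $A\equiv0$ and $J=0$.

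(b) Apply the symmetry $u_p\to-u_p$. ∎

The ansatz of [14] is of type (a); its two first-order constraints express separate conservation of the two channel currents. It therefore has no exact current-carrying s+p-N-s, s+p-N-p or s-N-p solution. By (b), no single-valued law $J\propto\sin\gamma$ can hold between an s lead and a p lead.

### 2.3 The normal barrier and the single interface

In the normal state $\phi=\mu(1-z)$. Define the radial operators
$$H_\alpha(\mu)=-\partial_zh\partial_z+V_\alpha-\mu^2(1-z)^2/h .$$
The lowest eigenvalue of $H_\alpha(\mu)$ decreases with $\mu\ge0$ and vanishes at a critical value $\mu_c^\alpha$. Let $\mu_c=\min(\mu_c^s,\mu_c^p)$. The barrier has chemical potential $0\le\mu_N<\mu_c$. We write
$$H_\alpha(\mu_N)\chi_\alpha=\kappa_\alpha^2\chi_\alpha,\qquad\kappa_\alpha>0,\quad\chi_\alpha>0,\quad\int_0^1\chi_\alpha^2\,dz=1\tag{2.8}$$
for the lowest eigenpair.

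A *ground state* is a bounded solution with $A=0$, $u_\alpha\ge0$ and $0\le\phi\le(1-z)\sup\mu$, such that
$$L_\alpha:=-\nabla^2+V_\alpha-W\ge0\quad\text{for both channels}.$$
Each channel is either *present* ($u_\alpha>0$) or *absent* ($u_\alpha\equiv0$). For a present channel, the substitution $v=u_\alpha\theta$ gives
$$\langle v,L_\alpha v\rangle\ge\int u_\alpha^2|\nabla(v/u_\alpha)|^2 .\tag{2.9}$$
Together with (2.6) and a wide cutoff, this shows that every bounded solution of $L_\alpha v=0$ is a multiple of $u_\alpha$. If both channels are present they are linearly independent, since $V_s\neq V_p$.

**Lemma 1.** *Every smooth profile $\mu(y)\ge0$ with bounded derivatives has exactly one ground state.*

*Proof. Existence.* Work on $|y|<Y$, with $U=0$ and $\phi_y=0$ at the ends. For real $U$ let $E[U]=\max_\phi\Omega$. This functional is weakly lower semicontinuous, being a supremum of such functionals.

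Use the trial potential $\phi_\delta=\mu(y)(1-z/\delta)_+$, for which $\phi_\delta^2/h\le C\delta^2/z^2$. For small $\delta$, (2.5) shows that $E$ is coercive. So there is a minimizer, and we may take $u_\alpha\ge0$. The maximum principle gives the bounds on $\phi$. For a present channel $L_\alpha\ge0$ follows from (2.9), and for an absent one from minimality.

Now take $\zeta=e^{-\epsilon|y-y_0|}$. Test (2.1) with $\zeta^2u_\alpha$ and (2.2) with $\zeta^2(\phi-\phi_\delta)/h$. This gives
$$c\int|\nabla(\zeta U)|^2\le\int\zeta^2nW+\epsilon^2\int\zeta^2n,$$
$$\int\zeta^2\big[\tfrac12(\phi_z^2+\phi_y^2/h)+nW\big]\le C+\int\zeta^2n\,\phi_\delta^2/h .$$
For small $\epsilon$ and $\delta$, (2.5) absorbs the last term of each line. The local norms are therefore bounded uniformly in $Y$ and $y_0$, and a subsequence converges to a ground state as $Y\to\infty$.

*Uniqueness.* Let $(\tilde U,\tilde\phi)$ be a second ground state, let $\eta=\phi-\tilde\phi$, and take a wide cutoff. Adding the inequalities $\langle\zeta u_\alpha,\tilde L_\alpha\zeta u_\alpha\rangle\ge0$ and $\langle\zeta\tilde u_\alpha,L_\alpha\zeta\tilde u_\alpha\rangle\ge0$ gives
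$$\int\zeta^2(W-\tilde W)(n-\tilde n)\ge-O(1/Y).$$
The difference of the two equations (2.2), tested with $\zeta^2\eta/h$, gives
$$\int\big[(\zeta\eta)_z^2+(\zeta\eta)_y^2/h\big]\le O(1/Y)-\frac12\int\zeta^2(W-\tilde W)(n-\tilde n).$$
Hence $\phi=\tilde\phi$. If $\mu\equiv0$, then $U=\tilde U=0$ by (2.5). Otherwise $\phi>0$, so (2.2) gives $n=\tilde n$. In each channel $u_\alpha$ and $\tilde u_\alpha$ are multiples of one function, and linear independence gives $U=\tilde U$. ∎

Let $\mu^L,\mu^R\ge0$ be smooth steps that converge exponentially, with their derivatives, at both ends. The step $\mu^L$ runs from $\mu_->\mu_c$ to $\mu_N$, and $\mu^R$ runs from $\mu_N$ to $\mu_+>\mu_c$. The junction has the profile
$$\mu(y)=\mu^L(y)+\mu^R(y-\ell)-\mu_N .\tag{2.10}$$
One may add any term that is $O(e^{-c\ell})$ in $C^2$ and converges exponentially at infinity. This covers the tanh profiles of [6, 14].

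We call the ground states $X^L$ and $X^R$ of the two steps the *interfaces*. By compactness and uniqueness, their translates converge to the normal state on one side and to a homogeneous ground state with $U\ne0$ on the other. The convergence holds in the local norm, because the equations upgrade weak convergence to strong.

We make one assumption.

**(G)** *Each channel that is absent from a lead or an interface satisfies $L_\alpha\ge c>0$ there.*

Since $L_\alpha\ge0$ always holds, (G) excludes only the exact threshold of a bulk or surface transition. It is empty for s+p leads and for the models of [6, 7]. We verify it for pure interfaces in Sects. 3.3 and 3.4.

### 2.4 The linearized equations

Let $P(y)=\int_0^1(u_s+u_p)\,dz$. We fix the remaining $y$-dependent gauge freedom by
$$\operatorname{Im}P=0\ \ (y\le0),\qquad A(0,y)=0\ \ (0<y<\ell),\qquad\operatorname{Im}(e^{-i\gamma}P)=0\ \ (y\ge\ell).\tag{2.11}$$
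Then $\gamma=\arg P(\ell)-\arg P(0)-\int_0^\ell A(0,y)\,dy$ is a gauge-invariant phase difference. We call $0<y<\ell$ the *inner* region and the rest the *outer* region. A variation $(v,a,\eta)$ is *admissible* if it preserves (2.11) and the boundary conditions. Multiplication by a real function of $y$ preserves admissibility.

Define an approximate solution $X_0$ with $A=0$ as follows. Take $X^L$ on the left, and take $X^R(\cdot-\ell)$ with $U$ multiplied by $e^{i\gamma}$ on the right. Join the functions $U$ and $\phi-\mu(1-z)$ by a cutoff at $y=\ell/2$.

**Lemma 2.** *Let $\mathcal H$ be the Hessian of $\Omega$ on admissible variations at one of these backgrounds: $X_0$ with $\ell$ large; a lead, with the outer gauge everywhere; or the normal state, with the inner gauge everywhere. Then $\mathcal H$ maps bounded variations bijectively onto bounded functionals, and for every $y_0$*
$$\sup_ye^{-c|y-y_0|}\|X\|_y\le C\sup_ye^{-c|y-y_0|}\|\mathcal HX\|_y^* .\tag{2.12}$$

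*Proof. Step 1: there is no bounded kernel at an interface, a lead or the normal state.* At $X^L$ the outer region is $y\le0$, and at $X^R$ it is $y\ge0$. Write $v=f+ig$. The equations split into two sectors.

The first sector is
$$L_\alpha f_\alpha=2\phi\eta u_\alpha/h,\qquad h\eta_{zz}+\eta_{yy}=n\eta+2\phi\,U\!\cdot\!f .$$
Test with $\zeta^2f_\alpha$ and $\zeta^2\eta/h$, using a wide cutoff, and eliminate the cross term:
$$\sum_\alpha\langle\zeta f_\alpha,L_\alpha\zeta f_\alpha\rangle+\int\big[(\zeta\eta)_z^2+(\zeta\eta)_y^2/h+n\zeta^2\eta^2/h\big]=O(1/Y).$$
So $\eta=0$ and $f_\alpha=t_\alpha u_\alpha$ with constants $t_\alpha$; for an absent channel we use (G). The second equation then gives $t_su_s^2+t_pu_p^2=0$, so $f=0$.

In the second sector put $g_\alpha=u_\alpha\theta_\alpha$ for each present channel. The quadratic form $q(g,a)$ is at least
$$\sum_{\rm present}\int u_\alpha^2\big[h(\partial_z\theta_\alpha)^2+(\partial_y\theta_\alpha-a)^2\big]+\sum_{\rm absent}\langle g_\alpha,L_\alpha g_\alpha\rangle+\int\big[(u_pg_s-u_sg_p)^2+ha_z^2\big].$$
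For an element of the kernel, $q(\zeta g,\zeta a)=\int\zeta'^2|g|^2=O(1/Y)$. Hence, if $U\neq0$, we have $g=\theta(y)U$ and $a=\theta'$. Admissibility gives $\theta=0$ in the outer region and $\theta'=0$ in the inner one, so $\theta\equiv0$. In the normal state we get $g=0$ and $a_z=0$, so $a=0$.

*Step 2: an interior estimate.* Test $\mathcal HX$ with $(\zeta^2v,\zeta^2a,-\zeta^2\eta)$, where $\zeta$ is a cutoff on a slab. The terms mixing $v$ and $\eta$ cancel. The principal part is
$$\int\zeta^2\Big[h|v_z|^2+\sum_\alpha V_\alpha|v_\alpha|^2+|v_y-iaU|^2+ha_z^2+\eta_z^2+\eta_y^2/h\Big].$$
This controls $a$ itself. In the inner region the reason is Poincaré's inequality. In the left outer region, $\operatorname{Im}P[v_y-iaU]=-\int a(u_s+u_p)\,dz$ controls a mean of $a$ with a positive weight of mass at least $c$. The right outer region is the same after a phase rotation. So the principal part controls the full local norm.

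The other terms are of lower order. For the term $2a\operatorname{Im}(\partial_y\bar U\cdot v)$ we use that $\partial_yU$ is bounded in $H^1$, which follows from difference quotients in (2.1). Therefore $\|X\|_y$ is bounded by the dual norm of $\mathcal HX$ and the $L^2$ norms of $v$ and $\eta/\sqrt h$ on a wider slab.

*Step 3: the estimate without weights.* Suppose it fails. Then there are $X_k$ with $\sup_y\|X_k\|_y=1$ and $\sup_y\|\mathcal HX_k\|_y^*\to0$, with $\ell_k\to\infty$ in the case of $X_0$. Translate to a slab where $\|X_k\|_y\ge1/2$. Along a subsequence, and up to a constant phase, the background converges to one of those in Step 1. By Step 2 and compactness, $X_k$ has a nonzero weak limit in its kernel. This is a contradiction.

*Step 4: weights and solvability.* Multiplication by $e^{-c|y-y_0|}$ commutes with $\mathcal H$ up to $O(c)$, so (2.12) follows for small $c$. Squaring and integrating over $y_0$ bounds $\mathcal H$ from below on square-integrable variations. Since $\mathcal H$ is symmetric, it is invertible there. For a bounded source, truncate it, solve, and pass to the limit using (2.12). ∎

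Lemma 2 gives a *comparison principle*. Suppose two solutions on a half-line have the same current and gauge, and both lie close to a lead or to the normal state. Suppose also that their chemical potentials differ by $O(e^{-c|y|})$. Then the solutions differ by $O(e^{-c|y|})$.

Indeed, subtract $(\mu-\tilde\mu)(1-z)$ from the difference and cut it off. The result solves a linear equation whose operator is a small perturbation of $\mathcal H$, so (2.12) applies. In particular, the interfaces reach their limits exponentially, and $d\Omega(X_0)=O(e^{-c\ell})$.

### 2.5 Construction of the junction

**Theorem 1.** *Assume (G). For all large $\ell$ and every $\gamma$, equations (2.1)–(2.4) with the profile (2.10) have a solution in the gauge (2.11) that lies within $Ce^{-c\ell}$ of $X_0$. It is the only one in a neighbourhood of $X_0$ whose size does not depend on $\ell$. It tends exponentially to homogeneous states as $y\to\pm\infty$.*

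*Proof.* For a small parameter $J$, we solve
$$d\Omega(X_0+X)[v,a,\eta]+J\int a(0,y)\,dy=0\quad\text{for all admissible }(v,a,\eta).\tag{2.13}$$
By Lemma 2 and the contraction principle there is a unique small solution. It is Lipschitz in $J$ and obeys $\sup_y\|X\|_y\le C(e^{-c\ell}+|J|)$. Equations (2.2) and (2.3) hold everywhere, and $J_s(y)+J_p(y)=J$ in the outer region.

For real $\theta(y)$ one has
$$d\Omega[i\theta U,0,0]=\int\theta'\,(J_s+J_p)\,dy .\tag{2.14}$$
This variation is admissible if $\theta$ is supported in the inner region. So the current there is a constant $J_{\rm in}(J)$. We evaluate it at the centre, where it is quadratic in the small field $U$:
$$|J_{\rm in}|\le C(e^{-c\ell}+|J|)^2,\qquad|J_{\rm in}(J)-J_{\rm in}(\tilde J)|\le C(e^{-c\ell}+|J|+|\tilde J|)\,|J-\tilde J| .$$
Hence $J=J_{\rm in}(J)$ has exactly one small solution, and it is $O(e^{-c\ell})$.

For this $J$ the current is constant on the whole line, so (2.14) vanishes for every compactly supported $\theta$. Since $P\ne0$ in the outer region, every variation of $U$ is an admissible one plus $i\theta U$. Thus (2.1) holds everywhere. Equation (2.4) follows from the invariance of $\Omega$ under gauge transformations with parameter $\int_0^z\delta A_z\,dz$. Conversely, every solution near $X_0$ has a small current and satisfies (2.13), which proves uniqueness.

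Finally, apply the comparison principle in each lead to the solution and its translates. The translates converge exponentially to a homogeneous state. ∎

The limiting condensates are real up to the factor $e^{i\gamma}$ on the right, by local uniqueness and complex conjugation. The velocity $A(0,y)$ is $O(e^{-c\ell})$ and converges exponentially. So the phase difference used in [6, 14], which subtracts the uniform flow in the leads, equals $\gamma+O(e^{-c\ell})$ modulo $2\pi$. The formulas below hold for either definition.

## 3 Analytical results

We name a junction by the channels present in its two *interfaces*. A channel present in a lead is present in its interface. However, an s lead could carry a p-wave surface layer, and it then counts as s+p.

We show below that the interfaces have the tails
$$u^L_\alpha=b^L_\alpha\chi_\alpha e^{-\kappa_\alpha y}+O(e^{-(\kappa_\alpha+c)y}),\qquad y\to+\infty,\tag{3.1}$$
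and likewise for $u_\alpha^R$ as $y\to-\infty$, with coefficient $b^R_\alpha$. The coefficient is positive for a present channel and zero for an absent one.

If $\alpha$ is absent from $X^R$, we also need two scattering solutions on that interface:
$$L^R_\alpha w_\parallel=0,\qquad\big(L^R_\alpha+(u^R_\beta)^2\big)w_\perp=0 .\tag{3.2}$$
Both equal $\chi_\alpha e^{-\kappa_\alpha y}+O(e^{(\kappa_\alpha-c)|y|})$ as $y\to-\infty$, and both decay as $y\to+\infty$.

From now on $J_\alpha$ without an argument denotes the average of $J_\alpha(y)$ over the central slab, so that $J=J_s+J_p$.

**Theorem 2.** *For the solution of Theorem 1, the following hold as $\ell\to\infty$, uniformly in $\gamma$.*

*(a) If $\alpha$ is present in both interfaces, then*
$$J_\alpha=I^{(1)}_\alpha e^{-\kappa_\alpha\ell}\big[\sin\gamma+O(e^{-c\ell})\big],\qquad I^{(1)}_\alpha=2\kappa_\alpha b^L_\alpha b^R_\alpha>0 .$$

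*(b) If $\alpha$ is present only in $X^L$ and $\kappa_\alpha<\kappa_\beta$, then*
$$J_\alpha=I^{(2)}_\alpha e^{-2\kappa_\alpha\ell}\big[\sin2\gamma+O(e^{-c\ell})\big],\qquad I^{(2)}_\alpha=\frac{(b^L_\alpha)^2}{2}\int(u^R_\beta)^2w_\parallel w_\perp\,dz\,dy>0 .$$
*The same holds with left and right exchanged.*

*(c) If $\alpha$ is present in one interface only and $\kappa_\alpha\ge\kappa_\beta$, then $J_\alpha=O(e^{-(\kappa_s+\kappa_p-\epsilon)\ell})$ for every $\epsilon>0$. If $\alpha$ is present in neither, then $u_\alpha\equiv0$.*

*(d) On the central slab,*
$$u_\alpha=\chi_\alpha\big[b^L_\alpha e^{-\kappa_\alpha y}+e^{i\gamma}b^R_\alpha e^{-\kappa_\alpha(\ell-y)}\big]+O(e^{-\kappa_\alpha\ell/2-c\ell}).$$

For $\kappa_p<\kappa_s$ the theorem gives the table below. Here $\xi_O$ is measured at $\gamma=0$, and $\xi_O=1/\kappa_p$ in all four cases.

| Junction | Leading current | $\xi_O/\xi_J$ |
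|---|---|---|
| s+p-N-s+p | $I_p^{(1)}e^{-\kappa_p\ell}\sin\gamma$ | $1$ |
| s+p-N-s | $I_s^{(1)}e^{-\kappa_s\ell}\sin\gamma+I_p^{(2)}e^{-2\kappa_p\ell}\sin2\gamma$ | $\min(\kappa_s/\kappa_p,2)$ |
| s+p-N-p | $I_p^{(1)}e^{-\kappa_p\ell}\sin\gamma$ | $1$ |
| s-N-p | $I_p^{(2)}e^{-2\kappa_p\ell}\sin2\gamma$ | $2$ |

The proof uses that (2.1) is a linear equation for $u_\alpha$ once the other fields are fixed. We drop the index $\alpha$ where no confusion can arise.

**Lemma 3.** *Let $k(y)\ge0$ be bounded. Suppose that $\langle v,\mathcal Lv\rangle-\int k^2|v|^2\ge c\|v\|_{H^1}^2$ for all $v$ supported in an interval $I$ of $y$. If $r$ is bounded and $\mathcal Lr=f$ on $I$, then*
$$\|r\|_y\le C\sup_{y'\in I}e^{-d(y,y')}\|f\|^*_{y'}+C\max_{y'\in\partial I}e^{-d(y,y')}\|r\|_{y'},\qquad d(y,y')=\Big|\int_y^{y'}k\Big| .$$

*Proof.* The hypothesis persists for $k+\delta$ with $\delta$ small. Apply (2.6) to $r$ with $\zeta(y')=e^{-d(y,y')-\delta|y-y'|}$, cut off at the ends of $I$, and use the Cauchy–Schwarz inequality. ∎

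Fix a small $\epsilon>0$ and then a large $Y$. In the barrier, $\mathcal L$ differs from $H(\mu_N)-\partial_y^2$ by $O(e^{-cy}+e^{-c(\ell-y)})$ as a form. The hypothesis of Lemma 3 therefore holds in two situations.

- **(A)** $I=[Y,\ell-Y]$ and $k=\kappa-\epsilon$.
- **(B)** The channel is absent from $X^R$, and $I=[Y,\infty)$. Here $k=\kappa-\epsilon$ for $y<\ell-2Y$, and $k$ is a small constant $k_0>0$ beyond.

For (B), use a partition $\zeta_1^2+\zeta_2^2=1$ that varies on $[\ell-2Y,\ell-Y]$. The first piece is covered by (A) and the second by (G), and the error from (2.6) is $O(Y^{-2})$. The same choices work for a single interface. Below, $C$ may depend on $\epsilon$, but the exponent $c$ does not.

We now prove (3.1). Lemma 3 gives $u^L=O(e^{-(\kappa-\epsilon)y})$. With $W_N$ the normal-state value of $W$, it follows that
$$(H-\partial_y^2)u^L=(W-W_N)u^L=O(e^{-(\kappa+c)y}).$$
The part of $u^L$ orthogonal to $\chi$ sees a larger eigenvalue, so it is $O(e^{-(\kappa+c)y})$. The projection $B(y)=\int\chi u^L\,dz$ satisfies $-B''+\kappa^2B=O(e^{-(\kappa+c)y})$. This gives (3.1).

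It remains to show $b^L>0$ for a present channel. Elliptic regularity for (2.2) makes $W\to W_N$ uniform. Since $u^L>0$, we get $B''\le(\kappa+\epsilon)^2B$ for large $y$. Hence $B(y)\,e^{(\kappa+\epsilon)y}$ is bounded below by a positive constant, which rules out $b^L\le0$.

### 3.1 s+p-N-s+p Josephson junction

We first prove (d), for any type of junction. On $0\le y\le\ell$ put
$$r=u-u^L-e^{i\gamma}u^R(\cdot-\ell).$$
By Theorem 1, $r=O(e^{-c\ell})$ near both ends. The operator $\mathcal L$ differs from that of the left interface by $O(e^{-c(\ell-y)})$, and from that of the right interface by $O(e^{-cy})$. Each interface operator annihilates its own condensate. Hence, taking $c<\kappa$,
$$\|\mathcal Lr\|_y^*\le C\big(e^{-c(\ell-y)-\kappa y}+e^{-cy-\kappa(\ell-y)}\big).$$
Lemma 3 with (A) gives $\|r\|_{\ell/2}\le Ce^{-(\kappa+c-\epsilon)\ell/2}$. Choosing $\epsilon<c$ and using (3.1) proves (d).

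Now insert (d) into $j=\operatorname{Im}(\bar uD_yu)$, using $A=O(e^{-c\ell})$. The leading term is $2\kappa b^Lb^Re^{-\kappa\ell}\chi^2\sin\gamma$. This proves (a).

For $m^2\le-2$, statement (d) also controls the boundary condensate, smeared with a cutoff $\zeta(y)$ on the central slab. Indeed, Green's formula with the bounded function $\zeta(y)z^{2-\Delta_\alpha}$ expresses it as a bulk integral that is continuous in the local norm.

In the s+p-N-s+p junction both channels obey (a). The current is sinusoidal, and $\xi_J=\xi_O=1/\min(\kappa_s,\kappa_p)$. For the model of [6] we obtain (1.1) with $\xi_J=\xi_O=1/\kappa_s$, whenever $\mu_N<\mu_c^s<\mu_\pm$ and with no further assumption.

### 3.2 s+p-N-s Josephson junction

We now prove (b) and (c). Let $\alpha$ be present only in $X^L$, so that $\beta$ is present in $X^R$. The opposite case follows from $(U,A)(y)\to(e^{i\gamma}\bar U,A)(\ell-y)$, which preserves $J$ and $\gamma$.

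*The scattering solutions.* Write $w=\zeta\chi e^{-\kappa y}+\tilde w$, where $\zeta=1$ for $y<-1$ and $\zeta=0$ for $y>0$. The equation for $\tilde w$ has a source that is $O(e^{(\kappa-c)|y|})$ for $y<0$ and zero for $y>0$. Both operators in (3.2) are coercive by (G). Truncate the source, solve, and remove the truncation using Lemma 3 with (B) and $\epsilon<c$. This gives $\tilde w=O(e^{(\kappa-c)|y|})$ on the left and $\tilde w=O(e^{-k_0y})$ on the right.

The weight in Lemma 3 decays faster than $\tilde w$ grows, so the same estimate proves uniqueness. The function $\min(w,0)$ is bounded by $|\tilde w|$, and testing with it shows that it vanishes. Thus $w_\parallel,w_\perp>0$.

*The reflected condensate.* On the right interface $u_\beta=e^{i\gamma}u_\beta^R$. The last term of (2.1) then acts only on the part of $u_\alpha$ that is out of phase with $u_\beta$. Hence
$$\hat u=b^Le^{-\kappa\ell}e^{i\gamma}\big(\cos\gamma\;w_\parallel-i\sin\gamma\;w_\perp\big)(z,y-\ell)\tag{3.3}$$
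solves the equation of channel $\alpha$ on that interface.

On the central slab, $\hat u$ and $u_\alpha$ both equal $b^L\chi e^{-\kappa y}+O(e^{-\kappa\ell/2-c\ell})$, by (d). For $y\ge\ell/2$, Theorem 1 gives $\|\mathcal L\hat u\|_y^*\le Ce^{-c\ell}\|\hat u\|_y$. Apply Lemma 3 with (B) on this half-line and take $\epsilon$ small. We obtain
$$\|\hat u\|_y\le CM(y),\qquad\|u_\alpha-\hat u\|_y\le Ce^{-c\ell}M(y),\qquad M(y)=e^{-\kappa_\alpha\min(y,\ell)-k_0(y-\ell)_+}.\tag{3.4}$$
For the other channel, (A) gives
$$\|u_\beta\|_y\le Ce^{-(\kappa_\beta-\epsilon)(\ell-y)},\qquad\ell/2\le y\le\ell .\tag{3.5}$$

*The current.* By (3.4), $J_\alpha(y)$ vanishes at $+\infty$. So (2.7) gives
$$J_\alpha(y)=-\int_{y'>y}\operatorname{Re}(\bar u_\beta u_\alpha)\operatorname{Im}(\bar u_\beta u_\alpha)\,dz\,dy' .\tag{3.6}$$
Each slab contributes at most $C\|u_\alpha\|_{y'}^2\|u_\beta\|_{y'}^2$. If $\kappa_\alpha\ge\kappa_\beta$, then (3.4) and (3.5) give the bound in (c).

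Let $\kappa_\alpha<\kappa_\beta$. Split the integral at $y'=(1-\delta)\ell$, with $\delta$ small. The left part is $O(e^{-2\kappa_\alpha\ell-c\delta\ell})$. In the right part, replace $u_\alpha$ by $\hat u$ and $u_\beta$ by $e^{i\gamma}u^R_\beta(\cdot-\ell)$. The error is $O(e^{-2\kappa_\alpha(1-\delta)\ell-c\ell})$, which is negligible for small $\delta$. By (3.3), the new integrand, including the minus sign in (3.6), is
$$(b^L)^2e^{-2\kappa_\alpha\ell}\sin\gamma\cos\gamma\;(u^R_\beta)^2w_\parallel w_\perp .$$
It decays exponentially towards the barrier, because $\kappa_\beta>\kappa_\alpha$. We may therefore extend the integral to the whole line, which proves (b).

If a channel is absent from both interfaces, the partition argument used for (B) makes $\mathcal L_\alpha$ coercive on the whole line. Lemma 3 then gives $u_\alpha\equiv0$. This completes the proof of Theorem 2. ∎

In the s+p-N-s junction, the first harmonic dominates if $\kappa_s<2\kappa_p$ and the second if $2\kappa_p<\kappa_s$. Both regimes occur when $m^2\le-2$ and $\mu_c^p<\mu_c^s$. At $\mu_N=0$, inequality (2.5) gives $\kappa_p^2>1$, while $V_s\le1$ gives $\kappa_s^2\le\kappa_p^2+1<4\kappa_p^2$. As $\mu_N\to\mu_c^p$, on the other hand, $\kappa_p\to0$ while $\kappa_s$ stays positive. The barrier chemical potential thus switches the leading period from $2\pi$ to $\pi$.

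### 3.3 s+p-N-p Josephson junction

Suppose that $\mu_c^p<\mu_c^s$. This holds at $m^2=-2$, where $V_s>V_p$, and by continuity for slightly smaller $m^2$. According to the numerical results of [13], it holds for all $\Delta_s>1.8745$, which includes the value $m^2=-33/16$ used in [14].

Choose $\mu_+>\mu_c^p$ and $\sup\mu^R<\mu_c^s$. The bound on $\phi$ gives $L_s^R\ge H_s(\sup\mu^R)\ge c>0$. So the interface is pure p and satisfies (G).

With an s+p lead on the left, the p channel obeys Theorem 2(a). For $\kappa_p\le\kappa_s$ the s channel is negligible by (c). The current is then sinusoidal, with $\xi_J=\xi_O=1/\kappa_p$.

### 3.4 s-N-p Josephson junction

It remains to show that an s lead can be free of a p-wave surface layer.

**Proposition 2.** *Let $-9/4<m^2<-2$ and $\mu^L=\mu_N+\Lambda\vartheta(y)$. Here $\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta=1$ for $y\le-1$, and $\vartheta=0$ for $y\ge0$. For large $\Lambda$ the interface satisfies $L_p\ge c>0$. It is therefore pure s and obeys (G).*

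*Proof. Step 1: a bound on $\phi$.* Test $L_p\ge0$ with a cutoff on the disc of radius $z/2$ about a point with $z\le1/2$. This bounds $\int\phi^2$ over the concentric disc of half the radius by a universal constant. Since $\phi$ is a subsolution of $h\partial_z^2+\partial_y^2$, the local estimate for subsolutions and the maximum principle give
$$\phi\le C(1-z)/z,\tag{3.7}$$
with $C$ independent of $\Lambda$.

*Step 2: the condensate is large.* Let $u=u_s+u_p$, and consider boxes $\{z<K/\Lambda,\ |y-y_0|<K/\Lambda\}$ with $y_0\le-2$. We claim that, for a suitable fixed $K$, the mean of $u$ over each box is at least $c\Lambda$.

If not, rescale lengths by $\Lambda$ and fields by $1/\Lambda$. Along a sequence, $U\to0$ in $L^1$ of the box, while $W$ stays bounded. Caccioppoli's inequality, (2.5) and interpolation give $U\to0$ in $L^4$ of the half-size box. By (2.2), $\phi$ then converges to a nonnegative harmonic function that equals 1 on the bottom side. At height $K/4$ this function exceeds a universal positive constant. For large $K$ that contradicts (3.7).

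Thus each unit interval in $y\le-2$ has a depth $z_*\le K/\Lambda$ at which $\int u(z_*,y)\,dy\ge c\Lambda$. Since $V_\alpha\le1$, we have $(-\nabla^2+1)u\ge0$. So $u$ dominates the Poisson integral of its values on $z=z_*$. It follows that $n\to\infty$ uniformly on $\{z\ge z_0,\ y\le Y\}$, for any fixed $z_0>0$ and $Y$.

*Step 3: screening.* Split $\phi=\phi_1+\phi_2$ into solutions of (2.2) with boundary values $\mu_N$ and $\Lambda\vartheta$. Then $0\le\phi_1\le\mu_N(1-z)$. By (3.7) and Step 2, $\phi_2(z_0,y)\to0$ uniformly for $y\le Y$.

For $y>0$ put $G(y)=\int_0^1\phi_2\,z(1-z)h^{-1}dz$. Equation (2.2) gives $G''\ge2\int\phi_2\,dz\ge6G$, and (3.7) gives $G(0)\le C$. Hence $G\le Ce^{-\sqrt6\,y}$ uniformly in $\Lambda$, and the local estimate for subsolutions gives the same decay for $\phi_2(z_0,y)$. So $\phi_2\to0$ uniformly on the line $z=z_0$. By the maximum principle and (3.7), $W\le W_N+o(1)$ on $z\ge z_0$.

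*Step 4: the gap.* Let $\lambda=-(m^2+2)>0$ and $z_1=(\lambda/2)^{1/3}$. On functions supported in $z\le z_1$,
$$L_p=L_s-V_s\ge\lambda/z^2-z\ge\lambda/(2z^2).$$
On functions supported in $z\ge z_0$, Step 3 gives $L_p\ge H_p(\mu_N)-o(1)\ge c/z^2$. The last inequality follows from $\kappa_p>0$ and (2.5).

Join the two bounds by a quadratic partition of unity that depends on $\log z$. The error is at most $C/\big(z^2\log^2(z_1/z_0)\big)$. Choosing $z_0$ small and then $\Lambda$ large gives $L_p\ge c$. The same bound passes to the lead. ∎

Now take $m^2<-2$ with $\mu_c^p<\mu_c^s$, and choose $\mu_N$ so that $\kappa_p<\kappa_s$, for instance close to $\mu_c^p$. Use Proposition 2 on the left and the interface of Sect. 3.3 on the right. All the hypotheses are then verified, and Theorem 2(b), (c) give
$$J=I_p^{(2)}e^{-2\kappa_p\ell}\big[\sin2\gamma+O(e^{-c\ell})\big],\qquad\xi_O=2\xi_J .$$
The p-wave tail crosses the barrier, is reflected by the s-wave condensate with a phase-dependent amplitude, and returns. This double crossing accounts for both factors of two.

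## 4 Conclusion and discussion

We have constructed wide holographic Josephson junctions as solutions of the full nonlinear probe equations and derived their current–phase relations. The coherence lengths are fixed by the radial problem (2.8) and by which channels are present on each side. The amplitudes are given by single-interface quantities.

The results confirm (1.1) for the junctions of [6, 7] and for the s+p-N-s+p junction, so a mismatch of $\xi_J$ and $\xi_O$ in these cases disappears at large width. They correct the conclusions of [14] for the s-N-p junction, and for the s+p-N-s junction when $2\kappa_p<\kappa_s$. Between an s lead and a p lead, a first harmonic requires a surface layer. Proposition 1(b) then gives a second branch with the opposite sign.

The temperature dependence also follows. In physical units the decay rates are $r_h\kappa_\alpha(\mu_N/r_h)$, and they increase strictly with $T=3r_h/4\pi$. Take two temperatures $T_1<T_2$ at which the junction has the same type, with $\kappa_s\neq\kappa_p$. Then $J_{\max}(T_2)/J_{\max}(T_1)\to0$ as the physical width grows. A critical current that rises with temperature, as reported in [14], cannot persist in this limit.

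The theorems are asymptotic in $\ell$, and we have not estimated the width at which they become accurate. Uniqueness is local, and dynamical stability is not addressed. We have not determined whether the particular profiles of [14] carry surface layers. The threshold cases excluded by (G), the precise s-N-p law at $\kappa_s=\kappa_p$, and the effect of backreaction remain open.

## References

[1] J. M. Maldacena, Adv. Theor. Math. Phys. 2 (1998) 231.

[2] S. S. Gubser, arXiv:0801.2977.

[3] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0803.3295.

[4] S. S. Gubser and S. S. Pufu, arXiv:0805.2960.

[5] B. D. Josephson, Phys. Lett. 1 (1962) 251.

[6] G. T. Horowitz, J. E. Santos and B. Way, *A holographic Josephson junction*, arXiv:1101.3326.

[7] Y.-Q. Wang, Y.-X. Liu and Z.-H. Zhao, *Holographic p-wave Josephson junction*, arXiv:1109.4426.

[8] Y.-Q. Wang and S. Liu, *Holographic s-wave and p-wave Josephson junction with backreaction*, arXiv:1608.06364.

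[9] Z.-H. Li, H.-F. Li and H.-Q. Zhang, *Kibble-Zurek mechanism and current-phase relation in a holographic Josephson junction*, arXiv:2607.16804.

[10] E. Kiritsis and V. Niarchos, *Josephson junctions and AdS/CFT networks*, arXiv:1105.6100.

[11] F. F. Santos and H. Boschi-Filho, *Geometric Josephson junction*, arXiv:2407.10008.

[12] A. Övgün and R. C. Pantig, *Near extremal RN-AdS control of holographic Josephson transport*, arXiv:2606.06558.

[13] Z.-Y. Nie, R.-G. Cai, X. Gao and H. Zeng, *Competition between the s-wave and p-wave superconductivity phases in a holographic model*, arXiv:1309.2204.

[14] S. Liu and Y.-Q. Wang, *Holographic model of hybrid and coexisting s-wave and p-wave Josephson junction*, arXiv:1504.06918.

[15] P. G. de Gennes, Rev. Mod. Phys. 36 (1964) 225; K. K. Likharev, Rev. Mod. Phys. 51 (1979) 101.

[16] J. A. Pals, W. van Haeringen and M. H. van Maaren, Phys. Rev. B 15 (1977) 2592; A. Yamakage et al., arXiv:1208.5306.

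[17] V. Benci and D. Fortunato, Rev. Math. Phys. 14 (2002) 409.

[18] H. Brezis and L. Oswald, Nonlinear Anal. 10 (1986) 55.

[19] S. Yu, *Exact holographic superfluid at the Bogomolny point: transport, large charge, and Rényi entropies*, arXiv:2610.40371.

[20] J. M. Combes and L. Thomas, Commun. Math. Phys. 34 (1973) 251; S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press (1982).

[21] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer (2001).
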